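\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\kk}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CU}{{\mathcal{U}}}
\newcommand{\CI}{{\mathcal{I}}}
\newcommand{\Gr}{{\mathsf{Gr}}}
\newcommand{\GL}{{\mathsf{GL}}}
\newcommand{\PGL}{{\mathsf{PGL}}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\fgl}{{\mathfrak{gl}}}
\newcommand{\fb}{{\mathfrak{b}}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\ft}{{\mathfrak{t}}}
\newcommand{\hc}{{\hat{c}}}
\newcommand{\Tr}{\mathop{\mathsf{Tr}}\nolimits}
\newcommand{\ad}{\mathop{\mathsf{ad}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On K\"uchle varieties of type (c7) and the Veronese surface}
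\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of Kuznetsov's theorem that the 5-dimensional subspaces isotropic for a generic 3-form
on $\kk^8$ are parameterized by the blowup of $\PP^5$ along the Veronese surface.
\end{abstract}

\maketitle

\section{Introduction}

Among the Fano fourfolds of index 1 found by K\"uchle~\cite{Kuchle} in 1995 is the following one,
which we write on the dual Grassmannian:
\begin{description}
\item[(c7)] the zero scheme of a generic section of $\Lambda^3\CU^\vee \oplus \CO(1)$ on $\Gr(5,8)$,
\end{description}
where $\CU$ is the tautological bundle of rank 5. It is a hyperplane section of the fivefold $M$ of 5-dimensional
subspaces of $\kk^8$ on which a generic 3-form vanishes. In 2015 Kuznetsov~\cite[Thm.~4.10]{Kuz} identified $M$ with
the blowup $Y$ of $\PP^5$ along the Veronese surface, and deduced that the fourfold is a blowup of a cubic fourfold.
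The purpose of this note is to give a simpler proof.

The argument of~\cite{Kuz} realizes the generic form as the invariant 3-form on $\fsl_3$, by means of Elashvili's table
of generic stabilizers~\cite{Elashvili} and the decomposition of $\Lambda^3\fsl_3$. It then lists the four $\GL_3$-orbits
on $Y$ and checks on each of them the rank of a map of vector bundles. This produces a birational morphism $Y \to M$,
which is an isomorphism because of K\"uchle's computation of the Picard number of $M$.

Another route is provided by an earlier paper of Hivert~\cite{Hivert}. For any semisimple Lie algebra he classifies
the orbits of isotropic subspaces of maximal dimension and computes a tangent space at the closed orbit. He concludes that the scheme
of these subspaces is a wonderful compactification in the sense of De Concini and Procesi~\cite{DCP}.
For $\fsl_3$ he recalls that this compactification is known to be $Y$, and that $Y$ is embedded by the cubics containing the Veronese surface.

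We use the same form on $\fsl_3$ and the same family of isotropic subspaces as these authors. The difference is that we
compute the Pl\"ucker coordinates of the family. One identity for cross products shows that they span exactly the space of cubics
containing the Veronese surface, so $Y$ is a closed subvariety of $M$ from the outset. After that one only has to know
that $M$ is smooth of dimension 5 and connected. Connectedness takes a few lines with the Borel fixed point theorem; the underlying fact, that
the only closed orbit consists of Borel subalgebras, is due to Hivert. Smoothness follows from the genericity of the form. This genericity
is classical (see~\cite{Elashvili}, and~\cite[Thm.~2.2]{Le} for the results of Freudenthal and Kable on the stabilizer),
but we include a short proof. Thus we need no classification of orbits, no tables, no cohomology of $M$
and no theory of wonderful compactifications.

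Apart from elementary facts on blowups and on representations of $\fsl_2$, we rely on two textbook theorems. The first is the Borel fixed point theorem:
a connected solvable group acting on a nonempty projective variety fixes a point~\cite[Thm.~10.4]{Borel}.
The second is generic smoothness: a morphism from a smooth complex variety is smooth over a dense open subset
of the target~\cite[Cor.~III.10.7]{Hartshorne}.

\section{Varieties of type (c7)}

Let $V = \fsl_3$ be the space of traceless complex $3 \times 3$ matrices. The formula
\begin{equation*}
\lambda(x,y,z) = \Tr([x,y]z)
\end{equation*}
defines an alternating 3-form on $V$. It is invariant under conjugation and changes sign when all three arguments are transposed.
Global sections of $\Lambda^3\CU^\vee$ on $\Gr(5,V)$ are the same as 3-forms on $V$, and from now on $M \subset \Gr(5,V)$
denotes the zero scheme of $\lambda$. We check in Lemma~\ref{lemma-generic} that $\lambda$ is generic.

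\subsection{Cubics containing the Veronese surface}

We regard $\PP^5$ as the projectivized space of symmetric $3 \times 3$ matrices $C = (c_{ij})$.
The Veronese surface $S \subset \PP^5$ consists of the matrices of rank 1, and its ideal is generated by the
cofactors $\hc_{kl} = \hc_{lk}$ of $C$. So the cubic forms vanishing on $S$ make up the space
\begin{equation*}
L = \langle\, c_{ij}\hc_{kl} \mid 1 \le i,j,k,l \le 3 \,\rangle.
\end{equation*}
Let $\pi:Y \to \PP^5$ be the blowup of $S$ and $E$ its exceptional divisor.

Denote by $e_1,e_2,e_3$ the standard basis of $\kk^3$, by $c_1,c_2,c_3 \in \kk^3$ the rows of $C$,
and by $[a,b,d] = (a \times b) \cdot d$ the determinant of three vectors. With indices taken modulo 3 we have
\begin{equation}\label{eq-entries}
c_{ij} = [e_{j+1},e_{j+2},c_i],
\qquad
\hc_{kl} = [e_l,c_{k+1},c_{k+2}].
\end{equation}
For $x \in \kk^3$ let $\xi_x$ be the matrix of the operator $y \mapsto x \times y$. The map $x \mapsto \xi_x$ identifies
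$\kk^3$ with the space of skew-symmetric matrices.

\begin{lemma}\label{lemma-minors}
The $3 \times 3$ minors of the linear map $\sigma_C:\kk^3 \to \fgl_3$, $x \mapsto C\xi_x$, considered as cubic forms in $C$, span $L$.
\end{lemma}
\begin{proof}
The $(i,j)$ entry of $C\xi_x$ is $c_i \cdot (x \times e_j) = (e_j \times c_i) \cdot x$. So the nine rows of the matrix of $\sigma_C$
are the vectors $e_j \times c_i$. By the rule $n \times (b \times q) = (n \cdot q)b - (n \cdot b)q$ with $n = a \times p$, the minors are
\begin{equation}\label{eq-cross}
[a \times p,\ b \times q,\ d \times r] = [b,d,r]\,[a,p,q] - [a,b,p]\,[d,q,r],
\end{equation}
where $a,b,d \in \{e_1,e_2,e_3\}$ and $p,q,r \in \{c_1,c_2,c_3\}$. Both terms on the right lie in $L$ by~\eqref{eq-entries}.

Conversely, let $i \ne k$ and let $m$ be the third index. For $(a,b,d) = (e_l,e_{j+1},e_{j+2})$ and $(p,q,r) = (c_m,c_i,c_i)$
the second term vanishes, and the minor is $\pm c_{ij}\hc_{kl}$. Since $c_{ij} = c_{ji}$ and $\hc_{kl} = \hc_{lk}$, this yields
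every product $c_{ij}\hc_{kl}$ whose four indices are not all equal. Finally, for $(a,b,d) = (e_i,e_{i+1},e_{i+2})$ and $(p,q,r) = (c_{i+1},c_{i+2},c_i)$
the minor is $c_{ii}\hc_{ii} - c_{i+1,i+2}\,\hc_{i+1,i+2}$, so $c_{ii}\hc_{ii}$ is in the span as well.
\end{proof}

For an invertible symmetric matrix $C$ put
\begin{equation*}
U_C = \{ u \in V \mid uC \text{ is symmetric} \} = \{ u \in V \mid u^{\mathsf{T}} = C^{-1}uC \}.
\end{equation*}

\begin{proposition}\label{prop-embedding}
The map $C \mapsto U_C$ extends to a closed embedding $Y \to M$. The Pl\"ucker hyperplanes not containing $Y$ cut out on it
exactly the divisors $\pi^*Z - E$, where $Z \subset \PP^5$ is a cubic containing $S$.
\end{proposition}
\begin{proof}
Since the quadrics $\hc_{kl}$ generate the ideal of $S$, the blowup $Y$ is the closure in $\PP^5 \times \PP^5$ of the graph
of $C \mapsto (\hc_{kl})$. The Segre coordinates of a point of this graph are the products $c_{ij}\hc_{kl}$. Therefore the rational map
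given by $L$ extends to a closed embedding $Y \to \PP(L^\vee)$, with hyperplane sections $\pi^*Z - E$.

A matrix $A$ is symmetric if and only if $\Tr(A\xi_x) = 0$ for all $x$. So for invertible $C$ the image of $\sigma_C$ is a 3-dimensional
subspace of $V$, and $U_C$ is its orthogonal for the nondegenerate form $\Tr(uv)$ on $V$. Passing to the orthogonal is induced by a linear
isomorphism $\Lambda^3V \cong \Lambda^5V$ of Pl\"ucker spaces. Hence, by Lemma~\ref{lemma-minors}, the Pl\"ucker coordinates of $U_C$
are given by cubic forms that span $L$. These forms define a linear embedding $\PP(L^\vee) \to \PP(\Lambda^5V)$, and the composition
\begin{equation*}
Y \to \PP(L^\vee) \to \PP(\Lambda^5V)
\end{equation*}
is a closed embedding which takes each invertible $C$ to $U_C$.

On $U_C$ transposition agrees with a conjugation. The former changes the sign of $\lambda$ and the latter does not, so $\lambda$ vanishes on $U_C$.
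Thus a dense open subset of the integral scheme $Y$ is mapped to $M$, and the embedding factors through $M$.
\end{proof}

\subsection{Isotropic subspaces of $\fsl_3$}

The group $\PGL_3$ acts on $V$ and on $M$ by conjugation. Let $T \subset B \subset \PGL_3$ be the diagonal and the upper triangular
subgroups, and let $\ft \subset \fb \subset V$ be their Lie algebras. The weight spaces of $T$ in $V$ are $\ft$ and the six lines spanned
by the matrix units $e_{ij}$, $i \ne j$.

\begin{lemma}\label{lemma-connected}
The scheme $M$ is connected.
\end{lemma}
\begin{proof}
The group $B$ is connected and solvable, so it preserves each connected component of $M$ and fixes a point in it.
It suffices to show that every $B$-fixed point $U \in M$ equals $\fb$. As $\dim U = \dim\fb = 5$, otherwise we would have $U \not\subset \fb$.
Being $T$-invariant, $U$ would then contain some $e_{ji}$ with $i < j$. Being invariant under $\ad e_{ij}$, it would also contain
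$h = [e_{ij},e_{ji}]$ and $[e_{ij},h] = -2e_{ij}$. This is impossible, because $\lambda(e_{ij},e_{ji},h) = \Tr(h^2) = 2$.
\end{proof}

For the next lemma recall that every nonzero finite-dimensional representation of $\PGL_3$ has a nonzero $T$-invariant vector.
Indeed, its weights are integer triples $(m_1,m_2,m_3)$ with zero sum. If such a weight is nonzero, then $m_i > 0 > m_j$ for some $i,j$.
By the theory of $\fsl_2$, replacing $m_i,m_j$ by $m_i - 1, m_j + 1$ gives another weight of the representation, and by repeating this we reach the weight zero.

\begin{lemma}\label{lemma-generic}
The $\GL(V)$-orbit of $\lambda$ is open in $\Lambda^3V^\vee$.
\end{lemma}
\begin{proof}
The Lie algebra $\fs$ of the stabilizer of $\lambda$ consists of the operators $A \in \fgl(V)$ such that
\begin{equation}\label{eq-stabilizer}
\lambda(Ax,y,z) + \lambda(x,Ay,z) + \lambda(x,y,Az) = 0
\end{equation}
for all $x,y,z$. It is a representation of $\PGL_3$ containing $\ad V$. Since $\dim\Lambda^3V^\vee = 56 = 64 - 8$, we have to show that $\fs/\ad V = 0$.
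A $T$-invariant vector of this quotient lifts to a $T$-invariant vector of $\fs$. So by the fact just recalled it is enough to prove that every
$A \in \fs$ commuting with $T$ lies in $\ad V$.

Such an $A$ preserves $\ft$ and multiplies each $e_{ij}$, $i \ne j$, by a scalar $a_{ij}$. For $h \in \ft$ put $\alpha_{ij}(h) = h_{ii} - h_{jj}$. Then
\begin{equation*}
\lambda(h,e_{ij},e_{ji}) = \alpha_{ij}(h),
\qquad
\lambda(e_{12},e_{23},e_{31}) = \lambda(e_{13},e_{32},e_{21}) = 1,
\end{equation*}
and on these triples~\eqref{eq-stabilizer} reads
\begin{equation*}
\alpha_{ij}(Ah) = -(a_{ij} + a_{ji})\,\alpha_{ij}(h),
\qquad
a_{12} + a_{23} + a_{31} = a_{13} + a_{32} + a_{21} = 0.
\end{equation*}
The dual of $A|_\ft$ thus has three pairwise nonproportional eigenvectors $\alpha_{12},\alpha_{23},\alpha_{31}$ in the plane $\ft^\vee$.
So $A|_\ft$ is a scalar $s$, and $a_{ij} + a_{ji} = -s$. The sum of all six $a_{ij}$ is then equal both to $-3s$ and to $0$, whence $s = 0$.
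Now the relations $a_{ji} = -a_{ij}$ and $a_{12} + a_{23} + a_{31} = 0$ say that $a_{ij} = \alpha_{ij}(t)$ for some $t \in \ft$, that is, $A = \ad t$.
\end{proof}

We can now put the pieces together.

\begin{theorem}[{\cite[Thm.~4.10]{Kuz}}]\label{theorem-main}
A generic section of $\Lambda^3\CU^\vee$ on $\Gr(5,8)$ has zero scheme isomorphic to the blowup $Y$ of $\PP^5$ along the Veronese surface.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma-generic} the zero scheme of a generic section is isomorphic to $M$. The pairs $(U,\mu) \in \Gr(5,V) \times \Lambda^3V^\vee$
with $\mu|_U = 0$ form a vector bundle of rank $56 - 10$ over $\Gr(5,V)$, hence a smooth variety of dimension $61$. The fibers of its projection
to $\Lambda^3V^\vee$ are the zero schemes of sections, so by generic smoothness $M$ is smooth of pure dimension $61 - 56 = 5$.
By Lemma~\ref{lemma-connected} it is connected, and therefore integral. Since $\dim Y = 5$, the closed embedding $Y \to M$
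of Proposition~\ref{prop-embedding} is an isomorphism.
\end{proof}

\subsection{The fourfolds}

Proposition~\ref{prop-embedding} also determines the Pl\"ucker linear system, so we recover~\cite[Cor.~4.11]{Kuz} together with a converse.

\begin{corollary}\label{corollary-fourfold}
The zero scheme $X$ of a generic section of $\Lambda^3\CU^\vee \oplus \CO(1)$ on $\Gr(5,8)$ is isomorphic to the blowup along $S$ of a smooth
cubic fourfold $Z \supset S$. Conversely, the blowup along $S$ of any smooth cubic fourfold containing $S$ is a hyperplane section of $M$.
\end{corollary}
\begin{proof}
For a smooth cubic $Z \supset S$ the divisor $\pi^*Z - E$ is the strict transform of $Z$, which is the blowup of $Z$ along $S$.
In view of Proposition~\ref{prop-embedding} and Theorem~\ref{theorem-main}, it remains to see that a generic $f \in L$ defines a smooth cubic.
Away from $S$ the system $L$ has no base points, so there this follows from generic smoothness. Along $S$ the differential of $f$ is a section of the bundle $(\CI_S/\CI_S^2)(3)$.
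This bundle is generated by $L$ and has rank $3 > \dim S$, so for generic $f$ the section has no zeros.
\end{proof}

\begin{remark}
The semiorthogonal decomposition of the derived category of $X$ in~\cite[Cor.~4.12]{Kuz} uses nothing about $X$ except
its description in Corollary~\ref{corollary-fourfold}, so it follows from Orlov's blowup formula in the same way as there.
\end{remark}

\end{document}
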